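# Fan's theorem for Berge cycles in every uniformity, without a codegree condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Liu proved a Fan-type theorem for Hamiltonian Berge cycles in 3-uniform hypergraphs under an extra codegree hypothesis, and asked whether that hypothesis can be weakened. We remove it: for every $n\ge7$ we determine exactly which 3-uniform hypergraphs satisfying Fan's condition are Hamiltonian. We also give a necessary and sufficient condition for every uniformity $r$ and all $n\ge 2r+3$, at the sharp degree threshold. No computer is used.

## 1. Introduction

Let $H$ be an $r$-graph, that is, a simple $r$-uniform hypergraph, on a set $V$ of $n$ vertices, with $r\ge3$. Two vertices are *adjacent* if some edge contains both. The resulting graph is the *shadow*. All paths and cycles are Berge: their consecutive pairs are represented by distinct edges. Put
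$$t=\lfloor (n-1)/2\rfloor,\qquad T=\binom t{r-1}.$$
A vertex is *heavy* if its degree exceeds $T$, and *light* otherwise. The analogue of Fan's condition [5] is:

**(F)** Any two light vertices with a common neighbour are adjacent.

### Previous results

Kostochka, Luo and McCourt [6] proved that $H$ is Hamiltonian if $n>2r$ and every vertex is heavy. Salia [9] proved a Pósa-type degree-sequence condition. The best Fan-type result that I know of is due to Chen and Liu [4]:

> A 3-graph on $n\ge7$ vertices is Hamiltonian if it satisfies (F), its shadow is 2-connected, and no pair containing a light vertex lies in exactly one edge.

Their proof uses a computer for $n=7,8$. They leave open whether the last hypothesis can be weakened.

### New results

**Theorem 1.** Let $H$ be a 3-graph on $n\ge7$ vertices satisfying (F). Then $H$ is Hamiltonian if and only if

- (i) its shadow is 2-connected;
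- (ii) every vertex set $S$ with $1\le|S|\le5$ meets at least $|S|+1$ edges; and
- (iii) no edge consists of three vertices of degree two.

In particular, (F), (i) and minimum degree at least 3 suffice. Indeed, at minimum degree 3, a set violating (ii) would contain every edge that it meets, contrary to (i). Under the hypotheses of [4] the link of every light vertex contains a cycle, so the minimum degree is at least 3. Thus Theorem 1 contains the theorem of [4] and answers its question.

Call $H$ *2-connected* if its shadow is 2-connected and $H$ stays connected after deleting any one edge. A *light component* is a component of the subgraph of the shadow induced by the light vertices. A *cover* of a light component $L$ is a graph on $V$ such that:

- it is a linear forest or a Hamilton cycle;
- each of its pairs meets $L$, and each vertex of $L$ has degree two;
- its pairs are represented by distinct edges of $H$.

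**Theorem 2.** Let $r\ge3$ and $n\ge2r+3$, and let $H$ satisfy (F). Then $H$ is Hamiltonian if and only if it is 2-connected and every light component with fewer than $250r^2$ vertices has a cover.

In particular, if $H$ is 2-connected, either of the following suffices:

- (a) every adjacent pair containing a light vertex lies in at least $r-1$ edges;
- (b) every light vertex has at least $500r^3$ neighbours.

Part (a) is the direct extension of [4] to all uniformities. Part (b) involves no codegrees, and its bound does not depend on $n$.

Both theorems rest on a closure theorem. Let $H^*$ be $H$ together with all pairs of heavy vertices, added as *virtual* edges of size two. Call $H$ a *dumbbell* if $V$ splits into two sets of size $n/2$ with exactly one edge meeting both.

**Theorem 3.** Let $H$ satisfy (F), where either $r=3$ and $n\ge7$, or $r\ge4$ and $n\ge2r+3$. If $H^*$ is Hamiltonian and $H$ is not, then $r\ge4$ and $H$ is a dumbbell.

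Section 7 shows that the threshold $T$ is sharp, and that the range $n\ge 2r+3$ is sharp for $r\ge7$. For $4\le r\le 6$, I do not decide the orders $2r+1$ and $2r+2$.

**Sources of ideas.** Closure is due to Bondy and Chvátal [2], and Veldman [10] used it to prove Fan's theorem for graphs. The exchange in Lemma 5 and the idea of counting the edges it forbids come from Salia [9]. The opening count in Lemma 7 follows [6, 4]. Lemma 9 is a fixed-ends version of results in [1, 8].

## 2. Hamiltonian paths with heavy ends

Assume the hypotheses of Theorem 3 throughout Sections 2–4. Add the virtual edges one at a time, and let $K$ be the last non-Hamiltonian hypergraph obtained. Then $K$ has a Hamiltonian path with two heavy ends. Degrees and adjacency always refer to $H$.

Let $P=v_1e_1v_2\cdots e_{n-1}v_n$ be any such path, and put $u=v_1$, $v=v_n$. *Pair $i$* means $\{v_i,v_{i+1}\}$. We write $a\ldots b$ for a segment of $P$, traversed in either direction. Put
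$$I=\{i:u\in e_i\in E(H)\},\qquad J=\{i:v\in e_i\in E(H)\},\qquad C=I\cap J.$$
Every edge containing both $u$ and $v$ is on $P$. So $C=\emptyset$ exactly when $u,v$ are nonadjacent.

Let $\mathcal F_u$ be the smallest family that contains

- every edge of $H$ through $u$ that is not on $P$, and
- each $e_i$ with $i\in I$ such that some member contains pair $i$.

Any $f\in\mathcal F_u$ can be *released*. To do so, shift representatives along a shortest chain witnessing $f\in\mathcal F_u$. This gives a path with the same vertex order that avoids $f$, and it moves only members of $\mathcal F_u$. Hence no member of $\mathcal F_u$ contains $v$.

Define $\mathcal F_v$ symmetrically. The two families are disjoint, so one member of each can be released simultaneously. Put
$$X=\Big(\bigcup\mathcal F_u\Big)\setminus\{u\},\qquad A'=\{i:v_{i+1}\in X\},\qquad A=A'\cup I,$$
$$Y=\Big(\bigcup\mathcal F_v\Big)\setminus\{v\},\qquad B'=\{i:v_i\in Y\},\qquad B=B'\cup J.$$
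The cyclic order $u\ldots v_i\,v\ldots v_{i+1}\,u$ shows that
$$A'\cap B=A\cap B'=\emptyset,\qquad\text{so}\qquad A\cap B=C.\tag{1}$$
With $I_0=\{i\in I:e_i\notin\mathcal F_u\}\supseteq C$, we have
$$T<d(u)=|\mathcal F_u|+|I_0|\le\binom{|A'|}{r-1}+|I_0|.\tag{2}$$
Since $\binom{t-1}{r-1}+t-1\le T$, this gives $|A|\ge t$. Likewise $|B|\ge t$.

**Lemma 4.** Let $3\le r\le p$, let $|U|=p+1$ and $u\in U$, and let $\Phi$ be a forest on $U$ with $q$ edges. Let $\mu(\Phi)$ count the $r$-subsets of $U$ that contain $u$ and an edge of $\Phi$.

- If $4\le r<p$ and $q\ge1$, then $\mu(\Phi)>q$.
- If $r=3$, then $\mu(\Phi)\ge q$, unless $\Phi$ is a spanning star with centre other than $u$. In that case $\mu(\Phi)=q-1$.

*Proof.* Suppose $u$ is isolated in $\Phi$. Then each edge lies in $\binom{p-2}{r-3}$ of the sets, and each set contains at most $r-2$ edges. Both claims follow.

Suppose $uw\in\Phi$. This edge alone gives $\binom{p-1}{r-2}$ sets. For $4\le r<p$ this is at least $\binom{p-1}2>p\ge q$. For $r=3$ it is $p-1$, and any edge avoiding $w$ gives one more set. ∎

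A *gap* is an index in $\{1,\dots,n-1\}\setminus(A\cup B)$. Let $j=\min B$. Put $y=v_j$ if $j\in J$, and $y=v_{j-1}$ otherwise. Let $y^+$ be the successor of $y$. Once the pair $yy^+$ is dropped, $v$ can be joined to $y^+$, by $e_j$ or by a member of $\mathcal F_v$.

Put $U=\{u\}\cup\{v_{i+1}:i\in A\setminus C\}$. For $i\in I_0\setminus C$ define
$$\pi_i=\{v_i,v_{i+1}\}\ \text{ if } i<j,\qquad \pi_i=\{y,v_{i+1}\}\ \text{ if } i>j.$$

**Lemma 5.** Suppose no gap is smaller than both $\min B$ and $\max A$. Then the $\pi_i$ are the distinct edges of a forest $\Phi$ on $U$, and no member of $\mathcal F_u$ contains any of them. Consequently, if $|A\setminus C|=t$, then
$$T+1\le d(u)\le T-\mu(\Phi)+|E(\Phi)|+|C|.\tag{3}$$

*Proof.* All indices below $\min(i,j)$ lie in $A\setminus C$, so $\pi_i\subseteq U$. The pairs have distinct later vertices, so they form a forest.

Suppose $f\in\mathcal F_u$ contains $\pi_i$. If $i<j$, then $e_i\in\mathcal F_u$, contrary to $i\in I_0$. If $i>j$, then
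$$u\ldots y\,f\,v_{i+1}\ldots v\;y^+\ldots v_i\,e_i\,u$$
is a Hamiltonian cycle. Finally, all members of $\mathcal F_u$ lie in $U$, so (2) gives (3). ∎

Suppose $C=\emptyset$. Since $n-1\le2t+1$, there is at most one gap. If there is none, one of $A,B$ has size $t$. If there is a gap $k$, both have size $t$. In that case Lemma 5 applies to $P$ when $k>\max A$, and to the reversed path when $k<\max A$. So we can always orient $P$ so that Lemma 5 applies with $|A|=t$. Then (3) gives $\mu(\Phi)<|E(\Phi)|$, and Lemma 4 yields:

**Corollary 6.** If $r\ge4$, any two heavy vertices joined by a Hamiltonian path of $K$ are adjacent.

## 3. Proof of Theorem 3 for $r\ge4$

Here $4\le r<t$, and $C\neq\emptyset$ by Corollary 6.

**Step 1: the edges through $u$ and $v$.** Assume $a=|A'|\le b=|B'|$. By (1) and (2),
$$T<\binom a{r-1}+n-1-b\le\binom a{r-1}+2t+1-a.$$
Suppose $a\le t-1$. The right side is convex in $a$. For $t\ge6$ it is at most $T$ at both $a=0$ and $a=t-1$, because $T\ge\binom t2\ge2t+1$ and $\binom{t-1}{r-2}\ge\binom{t-1}2\ge t+2$.

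So $t=5$ and $r=4$. The inequality then forces $n=12$ and $a=b\in\{0,4\}$, with equality in the degree bound at both ends.

- If $a=4$, there is no gap, $I_0\setminus C=A\setminus C=A'$, and $\mathcal F_u$ covers every pair of $U$. This contradicts Lemma 5.
- If $a=0$, every $e_i$ contains $u$ and $v$. An edge $f$ of $H$ off $P$ would contain some $v_h,v_{i+1}$ with $h<i$, giving the Hamiltonian cycle $u\ldots v_h\,f\,v_{i+1}\ldots v\,e_h\,v_{h+1}\ldots v_i\,e_i\,u$. So $H$ has only the eleven edges of $P$. The ten internal vertices are light neighbours of $u$ spanning at most eleven adjacent pairs, contrary to (F).

Thus $a\ge t$. By (1), $a=b=t$ and $n=2t+2$, and the indices are partitioned into $A'$, $B'$ and $C=\{k\}$.

Put $e=e_k$, $\bar X=X\cup\{u\}$ and $\bar Y=Y\cup\{v\}$. By (3) and Lemma 4, $\Phi$ has no edges. So the edges of $H$ through $u$ are exactly $e$ and all $r$-subsets of $\bar X$ containing $u$. The same holds for $v$ and $\bar Y$.

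By Lemma 4 and Hall's theorem, every linear forest in $\bar X$ has distinct representatives among these subsets, and similarly for $\bar Y$. We may therefore use pairs inside $\bar X$ or $\bar Y$ freely, provided all other pairs are represented by $e$ or by edges avoiding $u,v$. The pairs of $P$ are of this kind; note that $1\in A'\cup\{k\}$ and $n-1\in B'\cup\{k\}$. We also have
$$v_i\notin\bar Y\iff i\in A,\qquad v_{i+1}\notin\bar X\iff i\in B.\tag{4}$$

Let $Z=X\cap Y$ and $R=V\setminus(\bar X\cup\bar Y)$, so that $|R|=|Z|$. Divide $V\setminus Z$ into $|Z|+2$ *classes*: $\bar X\setminus Z$, $\bar Y\setminus Z$, and the singletons of $R$.

**Step 2: the classes are segments of $P$.** Suppose pair $i\ne k$ meets two classes. By symmetry assume $i\in A'$. Then $v_{i+1}\in X\setminus Z$ and $v_i\notin\bar X$, so $i+1\in A$ and $i-1\in B$ by (4). Also $y\in\bar X$. Hence
$$y\ldots u\;v_{i+2}\ldots v\;y^+\ldots v_{i+1}\;y$$
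is a Hamiltonian cycle. Here $e$ represents $uv_{i+2}$ if $k=i+1$, and $vy^+$ if $k=j$.

So deleting $Z$ and pair $k$ from $P$ leaves at most $|Z|+2$ segments, each inside one class. These segments are therefore exactly the classes. The first is $\bar X\setminus Z$ and the last is $\bar Y\setminus Z$.

**Step 3: no edge $f\ne e$ of $H$ meets two classes.** Such an $f$ avoids $u$ and $v$. If $v_i,v_{h+1}\in f$ lie in different classes and $i\le h$, then $i\in A$ and $h\in B$ by (4).

Suppose $f$ is off $P$. If $i=h$, then $i=k$, and we replace $e$ by $f$ and close $P$ with $e$. If $i<h$, use
$$v_i\ldots u\;v_{i+1}\ldots v_h\;v\ldots v_{h+1}\,f\,v_i.\tag{5}$$

Suppose $f=e_m$. By symmetry assume $m\in A'$, so $v_m\notin Z$. Choose $w\in f$ in a class not containing $v_m$. If $w$ comes after $v_m$, use (5) with $i=m$.

Otherwise let $v_i$ be the last vertex of the class of $w$. The vertices $v_1,\dots,v_i$ can be arranged as a path from a vertex of $\bar X$ to $w$, since either $w=v_i$ or they all lie in $\bar X$. Continue this path with
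$$f\,v_m\ldots v_{i+1}\;v\ldots v_{m+1}.$$
This is possible because $v_{i+1}\in Z$ or $i=k$. The path closes because $v_{m+1}\in X$. In every case we have a Hamiltonian cycle, a contradiction.

**Step 4: conclusion.** If $Z=\emptyset$, Step 3 says that $H$ is a dumbbell. Suppose $Z\ne\emptyset$, and put
$$V_1=V\setminus(\bar Y\cup e),\qquad V_2=V\setminus(\bar X\cup e).$$
Both sets have at least $t+2-r\ge3$ elements.

Each $v_i\in V_1$ is nonadjacent to $v$, and $v_i\ldots u\,v_{i+1}\ldots v$ is a Hamiltonian path. So $v_i$ is light by Corollary 6. Likewise all vertices of $V_2$ are light. Distinct $p\in V_1$ and $q\in V_2$ lie in different classes, so they are nonadjacent by Step 3. By (F) they have no common neighbour.

Every vertex of $(\bar X\cup\bar Y)\setminus Z$ is adjacent to all of $Z$. A vertex of $R\setminus e$ is light, so its edges on $P$ are not virtual. It therefore has at least $r-1$ neighbours, all in $Z$.

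It follows that $V_1\subseteq R$, and hence $V_1\subseteq V_2$. So the vertices of $V_1$ have pairwise disjoint neighbourhoods in $Z$, and
$$(t+2-r)(r-1)\le|Z|\le t.$$
Both factors are at least 2, so their product is at least their sum $t+1$. This is a contradiction. ∎

## 4. Proof of Theorem 3 for $r=3$

**Lemma 7.** No cycle of $K$ has vertex set $V\setminus\{x\}$ with $x$ heavy.

*Proof.* The notation in this proof is local. Choose such a cycle with as many edges through $x$ as possible. Label its vertices by $\mathbb Z_m$, where $m=n-1\ge6$, and let $g_i$ represent $\{i,i+1\}$. Let $I=\{i:x\in g_i\}$. Let $X$ be the set of vertices joined to $x$ by edges of $H$ off the cycle, and let $s=|X|$. Note that $s\neq1$.

If $i\in I$, then $i,i+1\notin X$, since otherwise $x$ could be inserted. No two consecutive vertices lie in $X$, since otherwise we could insert $x$ or increase $|I|$. Hence
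$$T<d(x)\le\binom s2+|I|\le\binom s2+m-2s.$$
For $t\ge4$, the last expression is at most $T$ at $s=2$ and $s=t-1$. By convexity, only these cases remain:

1. $s=t$, $m=2t+1$, $|I|=1$, and $x$ forms an edge with every pair of $X$.
2. $s=2$, $m=7$, $|I|=3$.
3. $s=0$.

Put
$$S^-=\{i:i\in I\text{ or }i+1\in X\},\qquad S^+=\{i:i-1\in I\text{ or }i-1\in X\}.$$
Let $f$ be an edge of $H$ that avoids $x$ and contains $i\ne j$. The cyclic order $x,i+1,\dots,j,i,i-1,\dots,j+1$ and its mirror image give two rules.

- **(E⁻)** If $i,j\in S^-$ and $X\ne\{i+1,j+1\}$, then $f$ is on the cycle and $f\ne g_i,g_j$.
- **(E⁺)** If $i,j\in S^+$ and $X\neq\{i-1,j-1\}$, then $f$ is on the cycle and $f\ne g_{i-1},g_{j-1}$.

If both rules apply, no such triple $f$ exists.

If $i\notin I$, an edge off the cycle that contains $\{i,i+1\}$ and avoids $x$ can replace $g_i$ without changing $I$ or $X$. The *released* edge $g_i$ must then obey the rules for edges off the cycle.

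**Case 1.** We may take $I=\{0\}$ and $X=\{2,4,\dots,2t\}$. Both $S^-$ and $S^+$ equal $\mathbb Z_m\setminus X$. So all neighbours of 3 and of 5 lie in $X$. These two vertices are light and nonadjacent with common neighbour 4, contrary to (F).

**Case 2.** We may take $(X,I)=(\{0,2\},\{3,4,5\})$ or $(\{0,3\},\{1,4,5\})$. Put $w=3$ or $w=1$, respectively. Again $S^-=S^+=\mathbb Z_7\setminus X$.

The only possible edges through 5 are $g_4$, $g_5$ and $X\cup\{5\}$. So 5 is light and nonadjacent to $w$. Both are adjacent to $x$, so $w$ is heavy.

By (E⁻), an edge that avoids $x$ and contains $w$ and another vertex of $S^-$ is one of the two edges $g_h$ with $h\in X$. The only other possible edges through $w$ are $g_w$ and $X\cup\{w\}$. So all four occur. But then $X\cup\{w\}$ releases $g_{w-1}$, which contains two vertices of $S^-$. This contradicts (E⁻).

**Case 3.** Let $O=\mathbb Z_m\setminus I$. Then $|O|\le m-T-1\le3$, and $|O|=3$ only if $m=7$. Call a triple *admissible* if it has at least two vertices in $O$ and at least two in $O+1$. Every edge of $H$ that is off the cycle or can be released is admissible. Up to symmetry there are three subcases.

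*(3a) $|O|\le2$, or $O$ has no two consecutive elements.* Either no edge of $H$ is off the cycle, or $O=\{a,a+1\}$ and $\{a,a+1,a+2\}$ is the only such edge. In both situations, a heavy vertex of the cycle must be the third vertex of two edges $g_h$ with $h\in O$. So the cycle has at most one heavy vertex, and hence no virtual edge.

At most three edges avoid $x$, and each contains at most one of the $m\ge6$ pairs $\{i,i+2\}$. At most two of these pairs contain a heavy vertex. So one of the pairs violates (F).

*(3b) $m=7$ and $O=\{6,0,h\}$ with $h\in\{2,3\}$.* The admissible triples are $\{0,p,q\}$ with $p\in\{6,h\}$ and $q\in\{1,h+1\}$. Let each of $g_6,g_0,g_h$ that is an inadmissible triple give a *token* to its third vertex. There are at most three tokens. The neighbours of $x$ are $1,\dots,6$. Call $1,h,h+1,6$ *ends*, and call the other two *middles*.

A middle needs two tokens to be heavy. An end lies in one edge through $x$, in one pair $\{i,i+1\}$ with $i\in O$, and in two admissible triples. If $g_i$ is an inadmissible triple, one of those two triples is absent, since it would release $g_i$. So an end needs a token to be heavy.

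By (F), if $z$ is a light middle and $w\ne z\pm1$ is an end, then $w$ has a token, or $z$ has the token of the edge $g_i$ ($i\in O$) at $w$.

- Let $h=3$. The middles 2 and 5 are nonadjacent, so one is heavy, say 5. Then 2 is light, and $w=4,6$ require two further tokens.
- Let $h=2$ with 4 heavy. Then 5 is light, and $w=1,2$ require two further tokens.
- Let $h=2$ with 4 light. Then $w=1,2,6$ use all three tokens, and the pair $3,5$ violates (F).

Each possibility gives a contradiction.

*(3c) $m=7$ and $O=\{6,0,1\}$.* The admissible triples are $026$, $126$ and those containing $\{0,1\}$. Besides its two edges through $x$, a vertex $c\in\{3,4,5\}$ can lie only in $01c$, $g_1$ and $g_6$. The vertices 3 and 5 are nonadjacent. By (F) and symmetry we may assume that $g_1=12c$, where $c\in\{3,5\}$ is heavy.

Since $g_1$ cannot be released, $126$ is absent, and $012$ is present only if $01c$ is absent. If $01c$ is absent, then $g_6=60c$, so $026$ is absent. Hence $d(2)\le3$.

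Since 2 and 4 are nonadjacent, 4 is heavy. So $g_6=604$ and $014$ is an edge. Since $g_6$ cannot be released, $016$ and $026$ are absent. Now the pair $2,6$ violates (F). ∎

We return to $P$ and the notation of Section 2. An edge containing $u$ and $v$ would be $e_1$ or $e_{n-1}$, and would give a cycle missing only $u$ or only $v$. So $C=\emptyset$.

Orient $P$ so that Lemma 5 applies with $|A|=t$. By Lemma 4, $\Phi$ is a spanning star with centre other than $u$, and equality holds in (3). Thus $I_0=I=A$.

The index 1 is neither a gap nor in $B$, so $\pi_1=uv_2$ and the centre is $v_2$. Therefore $\mathcal F_u$ consists of all triples in $U\setminus\{v_2\}$ through $u$, and none of them is on $P$.

Let $D=\{i\in A:i\ge3\}$, which is nonempty. For $i\in D$ we have $\pi_i=v_2v_{i+1}$, so $y=v_2$. Also $e_i=\{u,v_i,v_{i+1}\}\notin\mathcal F_u$, so $v_i\notin U$. This means that $i-1$ is in $B$ or is the gap. Finally:

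**(∗)** If there is a gap $k<\max A$, all of this also applies to the reversed path. In particular, $J=B$.

**Claim.** At most one $i\in D$ has $i-1\in B$.

*Proof.* For such an $i$, the cycle $u\ldots v_{i-1}\,v\ldots v_{i+1}\,u$ misses only $v_i$. So $v_i$ is a light neighbour of $u$.

If $i<h$ are two such indices, (F) gives an edge $f\supseteq\{v_i,v_h\}$. It avoids $u$, because $v_i,v_h\notin U$. It avoids $v$, because $v_i\notin Y$ and $i+2\le h\le n-2$.

If $f$ is off $P$ or $f=e_{h-1}$, use
$$v_i\ldots u\;v_{i+1}\ldots v_{h-1}\;v\ldots v_h\,f\,v_i.$$
Otherwise $f=e_{i-1}$. Then use
$$v_h\,f\,v_i\,e_i\,u\ldots v_{i-1}\;v\ldots v_{h+1}\;v_{i+1}\ldots v_h,$$
with $\{u,v_{i+1},v_{h+1}\}$ representing $v_{h+1}v_{i+1}$. Both are Hamiltonian cycles. ∎

Since $y=v_2$, two cases remain.

**Case $\min B=2\in J$.** Here $|D|=t-1$. By the Claim, $t=3$ and there is a gap $k$ with $k+1\in D$. So $J=B$ by (∗).

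Write $D=\{i,h\}$ with $i<h$. Then $i+1\notin A$. Also $i+1\notin J$, since otherwise
$$u\ldots v_{i+1}\;v_{h+1}\ldots v\,e_{i+1}\,v_{i+2}\ldots v_h\,e_h\,u$$
is a Hamiltonian cycle. So $i+1=k$, and $k\pm1\in A$.

Because $I=A$, the reversed path falls under this same case. That gives $k\pm1\in B$, contradicting (1).

**Case $\min B=3\notin J$.** Here $2\in A$ and $|D|=t-2$. We have $e_2=\{u,v_2,v_3\}$ and $e_1=\{u,v_2,v_{k+1}\}$ for some $3\le k\le n-2$.

If any of $k-1,k,k+1$ lies in $A$, then $u$ can be joined to $v_k$ or $v_{k+2}$. This inserts the path $v_{k+1}\,e_1\,v_2\,e_2\,u$ into the cycle $v_3\ldots v\,v_3$. If $k\in B$, then
$$v_3\ldots v_k\;v\ldots v_{k+1}\,e_1\,v_2\,e_2\,u\;v_3$$
is a Hamiltonian cycle. So $k$ is the gap and $k\pm1\notin A$.

The Claim now gives $t=3$, so $n=8$. Since $J\ne B$, (∗) gives $k>\max A$. This forces $A=\{1,2,4\}$, $k=6$ and $B=\{3,5,7\}$.

As $J\subseteq\{5,7\}$, at least two edges through $v$ are off $P$. They lie in $\{v,v_3,v_5,v_7\}$, so they can represent $vv_3$ and $vv_5$. Then
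$$v\;v_3\,e_3\,v_4\,e_4\,u\,e_2\,v_2\,e_1\,v_7\,e_6\,v_6\,e_5\,v_5\;v$$
is a Hamiltonian cycle. This completes the proof of Theorem 3. ∎

## 5. Covers and the proof of Theorem 2

**Lemma 8.** Assume (F). Every light component is a clique of the shadow. If every light component has a cover, then $H^*$ is Hamiltonian.

*Proof.* By (F), light components are cliques, and no vertex has neighbours in two of them. So covers of different components use disjoint sets of vertices and of edges. Either one cover is a Hamiltonian cycle, or their union is a linear forest whose ends and isolated vertices are all heavy. In the second case, join its components cyclically by virtual edges. ∎

**Lemma 9.** Let $L$ be a clique of the shadow, and let $s,s'\in L$ be distinct. Let $g\ni s$ and $g'\ni s'$ be edges not contained in $L$. Suppose that $|L|\ge240r^2$, or that $r=3$ and $|L|\ge6$. Then there is an $s$–$s'$ path with vertex set $L$ that uses neither $g$ nor $g'$.

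*Proof.* Colour each pair of $L$ with an edge containing it. We need an ordering from $s$ to $s'$ whose consecutive pairs have distinct colours, none of them $g$ or $g'$.

**The case $|L|\ge240r^2$.** Put $k=|L|-2$. Order $L\setminus\{s,s'\}$ uniformly at random as $p_1,\dots,p_k$, and put $p_0=s$, $p_{k+1}=s'$. Call the pairs $p_ip_{i+1}$ *slots*.

A *bad event* specifies the vertices of one slot so that its colour is $g$ or $g'$, or the vertices of two slots so that their colours agree. It involves at most four of the $k$ positions and four of the $k$ vertices.

We use the local lemma for random bijections ([7]; see also [3]). It says that all bad events can be avoided if, for each bad event, those sharing a position or a vertex with it have total probability at most $1/4$.

Call an event *exceptional* if it concerns the slot $p_0p_1$ alone, or the two slots $p_0p_1,p_1p_2$, or the mirror images of these. The exceptional events have total probability at most $6r/(k-1)\le3r^2/k$.

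For the other events, condition on $p_i=w$, and let $\pi$ be one of the two slots at position $i$. If $\pi$ is not an end slot, it has colour $g$ or $g'$ with probability at most $2r/(k-1)$. Given the vertices of $\pi$, another slot can repeat its colour only by lying inside that $r$-set. At most four relevant slots have just one undetermined position, and the rest have two. So the conditional total is at most
$$2\left(\frac{2r}{k-1}+\frac{4r}{k-2}+\frac{kr^2}{(k-2)(k-3)}\right)\le\frac{7r^2}k.$$
Averaging over $w$, or over $i$, gives the same bound for the non-exceptional events involving a given position, or a given vertex. The required sum is therefore at most $(8\cdot7+3)r^2/k\le1/4$.

**The case $r=3$, $|L|\ge6$.** Pairs of the same colour intersect, so only consecutive pairs can conflict. The colours $g$ and $g'$ can occur only on the first and last pair, respectively.

Build the path greedily from $s$. At each step at most one next vertex is forbidden. Stop when a set $M$ of four vertices remains besides $s'$, and rename the current end $s$.

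Write $\langle abc\rangle$ if $ab$ and $bc$ have the same colour, which is then $\{a,b,c\}$. It remains to order $M$ between $s$ and $s'$ with no such conflict, avoiding one forbidden first vertex $y\in M$ and one forbidden last vertex $y'\in M$. Suppose this is impossible.

*First suppose there is no conflict inside $M$.* Take distinct $p\ne y$ and $q\ne y'$ in $M$. Both orders that begin with $p$ and end with $q$ fail. So some $z\in M\setminus\{p,q\}$ satisfies $\langle spz\rangle$ and $\langle s'qz\rangle$.

This $z$ is determined by $p$, and also by $q$. The allowed pairs $(p,q)$ form a connected bipartite graph, so $z$ is constant. Hence $z=y=y'$. But then each pair $pz$ has two colours, which is impossible.

So we may write $M=\{1,2,3,4\}$ with $\langle123\rangle$.

*Suppose $\langle143\rangle$.* Then $1423$ or its reverse works unless $y=y'\in\{1,3\}$, say $y=y'=1$. If the pair $13$ has colour $123$, one direction of $2413$ works. If it has colour $134$, one direction of $4213$ works. Otherwise $4132$ works.

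*Suppose $\langle143\rangle$ is false.* At most one of $\langle142\rangle,\langle342\rangle$ holds, so assume $\langle142\rangle$ is false. The failure of $1432$, $1423$ and their reverses gives
$$\big(y=1\text{ or }\langle s14\rangle\big)\quad\text{and}\quad\big(y'=1\text{ or }\langle s'14\rangle\big).\tag{6}$$
By symmetry we may assume $y=1$. The failure of both directions of $3412$ gives $\langle s34\rangle$ or $\langle s'34\rangle$. So $\langle342\rangle$ is false, and (6) also holds with 3 in place of 1.

Together these statements force $\langle s34\rangle$, $y'=3$ and $\langle s'14\rangle$. Now $2431$ fails only if $\langle s24\rangle$, and $3142$ fails only if $\langle s'24\rangle$. These cannot both hold. ∎

**Proof of Theorem 2.** A Hamiltonian hypergraph is 2-connected, and the pairs of a Hamiltonian cycle that meet $L$ form a cover of $L$. This proves necessity. Now let $H$ be 2-connected, so that it is not a dumbbell.

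Suppose there are at least two heavy vertices. For a light component $L$ with $|L|\ge2$, Menger's theorem in the incidence graph gives
$$\text{distinct edges } g\supseteq\{a,s\},\ \ g'\supseteq\{a',s'\},\ \text{ with distinct } s,s'\in L \text{ and distinct } a,a'\notin L.\tag{7}$$
If $|L|\ge250r^2$, Lemma 9 completes these edges to a cover. Lemma 8 and Theorem 3 now show that $H$ is Hamiltonian.

Suppose there is at most one heavy vertex. Choose $w$ so that all of $L=V\setminus\{w\}$ is light. Then $L$ is a clique, and (7) holds with $a=a'=w$ instead. If the unique light component has at least $250r^2$ vertices, Lemma 9 gives a Hamiltonian cycle directly. Otherwise it has a cover by hypothesis, and we finish as before.

For (a), take a shadow path $a,s,\dots,s',a'$ through all of $L$. This is a Hamilton cycle of the shadow when $a=a'=w$. If $|L|=1$, use any two neighbours as $a,a'$. Each pair lies in at least $r-1$ edges, and each edge contains at most $r-1$ of the pairs. So Hall's theorem gives distinct representatives.

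For (b), let $|L|<250r^2$. Twice for each $x\in L$, choose a neighbour outside $L$ and outside all edges chosen so far, together with an edge joining it to $x$. Fewer than $2r|L|<500r^3$ vertices are ever excluded. The chosen pairs form a cover. ∎

## 6. Proof of Theorem 1

A Hamiltonian cycle clearly gives (i) and (ii). It uses both edges at every vertex of degree two, and each edge represents only one pair, which gives (iii).

Conversely, assume (i)–(iii). If at most one vertex is heavy, Lemma 9 applies to $V\setminus\{w\}$ as above, since $n-1\ge6$ and $d(w)\ge2$.

Otherwise, (7) holds for every light component $L$ with $|L|\ge2$. This is because (i) gives two disjoint shadow pairs leaving $L$, and no triple contains both. Lemma 9 then covers $L$ when $|L|\ge6$. By Lemma 8 and Theorem 3, it remains to cover $L=\{1,\dots,\ell\}$ for $\ell\le5$. Suppose $L$ has no cover.

An edge meeting $L$ is *inner* if it lies in $L$, and *outer* otherwise. Its *trace* is its intersection with $L$. We write $h_{ij}$ for a chosen outer edge with trace $\{i,j\}$. One exists whenever no inner edge contains $\{i,j\}$.

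Two distinct outer edges *clash* if both have two-element traces and the same third vertex. Distinct edges with the same trace do not clash. The edges $g,g'$ in (7) do not clash, and any other outer edge fails to clash with at least one of them.

A *scheme* $[f\,|\,x_1\cdots x_\ell\,|\,f']$ is a path on $L$ together with two further, distinct outer edges $f\ni x_1$ and $f'\ni x_\ell$. If $f,f'$ do not clash, the scheme extends to a cover. **So the two edges of every scheme clash.**

### $\ell\le2$

No two edges clash, and (ii) gives a scheme. This is a contradiction.

### $\ell=3$

Suppose that $h_{12},h_{13},h_{23}$ and a fourth outer edge $f$ all exist. We may assume that $f$ has trace $\{1\}$ or $\{1,2\}$. Then $[f|132|h_{12}]$ is a scheme without a clash.

So this does not happen, and (ii) implies that $123$ is an edge. By (ii) and Hall's theorem, there are distinct outer edges $f_i\ni i$ for $i=1,2,3$.

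If some outer edge has a two-element trace, we may assume it is $f_2$. Then $[f_1|123|f_3]$ is a scheme, so $f_1$ and $f_3$ clash. Repeating the argument with $f_1$ in the middle shows that all three clash. So their traces are the three pairs of $L$, and (7) supplies a fourth outer edge. We have excluded this.

Thus all outer traces are singletons. By (iii), some vertex, say 3, lies in two outer edges. Take a path $b,1,2,b'$ using $f_1,123,f_2$. The two outer edges at 3 contain at least three vertices outside $L$, so they give a path $c,3,c'$ with $c\notin\{b,b'\}$. The union of the two paths is a cover.

### $\ell=4$

*At least three inner edges.* Three of them share a vertex. By Lemma 4 and Hall's theorem they represent any ordering of $L$ as a path. So (7) gives a cover.

*Exactly two inner edges, $123$ and $124$.* Call the outer edges other than $h_{34}$ *extra*. Every pair of vertices other than $\{3,4\}$ is joined by a spanning path using $123,124,h_{34}$, such as $1342$ or $1234$.

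Apply (ii) to $L$, $\{1,2\}$, $\{1,3,4\}$ and $\{2,3,4\}$. This shows that two extra edges $h,h'$ form a scheme with such a path. So they clash, and their traces cover at least three vertices.

By (7), some other outer edge $f$ does not clash with them. If $f$ is extra, it forms a scheme with $h$ or $h'$. So $f=h_{34}$. Name $h,h'$ so that the trace of $h$ is not $\{3,4\}$ and $h'$ meets $\{3,4\}$. Then $h,123,124$ represent $3124$ or $3214$. This gives a scheme with $h'$ and $f$, a contradiction.

*At most one inner edge.* Assume 4 lies in no inner edge. Some outer edge $f\ne h_{14},h_{24},h_{34}$ meets $\{1,2,3\}$; if $123$ is an edge, this follows from (iii).

Take any such $f$, say with $1\in f$. The schemes $[f|1423|h_{34}]$ and $[f|1432|h_{24}]$ show that $f$ clashes with $h_{34}$ and $h_{24}$. Its trace is not $\{1,4\}$, since exchanging $f$ with $h_{14}$ would then show that these two clash. So its trace is, say, $\{1,2\}$, and by symmetry $f$ also clashes with $h_{14}$.

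Hence all outer edges meeting $\{1,2,3\}$ clash. By (7), some $f'$ has trace $\{4\}$. Then $[f'|4312|h_{24}]$ is a scheme without a clash.

### $\ell=5$

If no two inner edges share exactly one vertex, then the complements of the inner edges form a star or a triangle. So there are three cases.

**Case A: vertex 5 lies in no inner edge.** If $f$ is outer with $1\in f$ and $3\notin f$, then $[f|13542|h_{25}]$ is a scheme. By symmetry, all outer edges meeting $\{1,2,3,4\}$ clash. So some $f'$ has trace $\{5\}$.

There is a path on $\{1,2,3,4\}$. Indeed, edges representing $12$ and $34$ together contain at most three of the other four pairs. Relabel so that the path is $1234$. Then $[f'|51234|h_{45}]$ is a scheme without a clash.

**Case B: the inner edges are $145,245,345$.** The scheme $[h_{12}|14523|h_{13}]$ and symmetry show that $h_{12},h_{13},h_{23}$ clash. Take another outer edge $f$ that does not clash with them. By symmetry, $1\in f$ or $4\in f$. Then $[f|14523|h_{13}]$ or $[f|45123|h_{13}]$ is a scheme without a clash.

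**Case C: $125$ and $345$ are edges.** In (7), any other vertex of $L$ that lies in an outer edge can replace one of $s,s'$.

If 5 lies in an outer edge, we may take $s=5$, $s'=2$ and $4\notin g'$. Then $[g|51342|g']$ is a scheme. So 5 lies in no outer edge. The same holds for any vertex that is the only common vertex of two inner edges.

Suppose all outer traces lie in $\{1,2\}$, so that we may take $s=1$, $s'=2$. By (iii), another inner edge contains two vertices of $345$. By symmetry it is $134$ or $135$. In both cases $[g|15342|g']$ is a scheme. The same argument applies with $\{1,2\}$ and $\{3,4\}$ exchanged. So we may take $s\in\{1,2\}$ and $s'\in\{3,4\}$.

*Suppose every inner edge contains 5.* Take $s=1$ and $s'=3$. Each edge contains at most one of the pairs $13,14,23,24$. We can insert 5 into any one of the three pairs of the order $1423$, using $125$ and $345$. This gives a scheme with $g,g'$ unless $g\supseteq\{1,4\}$ and $g'\supseteq\{2,3\}$.

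In that case take an edge $f\supseteq\{1,3\}$. If $f=135$, then $[g|15342|g']$ is a scheme. If $f$ is outer, use it in place of $g$ or $g'$, keeping a non-clashing pair, and the previous construction succeeds.

*Suppose some inner edge avoids 5.* By symmetry it is $234$. Then 2 lies in no outer edge, and we may again take $s=1$ and $s'=3$.

Since $[g|14523|g']$ is not a scheme, $g$ is the only edge containing $\{1,4\}$. Since $[g|12453|g']$ and $[g|15423|g']$ are not schemes, $135$, $235$ and $123$ are absent. So there is an outer edge $f=h_{13}$, and the only other possible inner edge is $245$.

There is a third outer edge. If $245$ is absent, this follows from (ii). If $245$ is present, then $[f|12354|g]$ is a scheme, so $f$ clashes with $g$ and $g'\neq f$.

Let $h\ne f,g$ be any outer edge. Together with $125,234,345$, the edge $f$ represents the path $13254$, and $g$ represents the path $14523$. This gives the following schemes:

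- $[h|13254|g]$ and $[h|14523|f]$, if $1\in h$;
- $[g|13254|h]$, if $4\in h$;
- $[f|14523|h]$, if $3\in h$.

So $h$ has a two-element trace and clashes with both $f$ and $g$. Then all outer edges clash, contrary to (7). This proves Theorem 1. ∎

## 7. Sharpness

**The threshold.** Following [6], take all $r$-sets with at most one vertex outside a fixed $t$-set. This hypergraph is 2-connected, has minimum degree $T$, and has all positive codegrees at least $r-1$. It is not Hamiltonian. So "heavy" cannot be relaxed to "degree at least $T$".

**The conditions in Theorem 1.** Take a large complete 3-graph containing vertices $a,b$, and attach new vertices in one of two ways.

- Adding $123,1ab,2ab,3ab$ violates only (iii).
- Adding $125,234,345,14a,13b$ violates only (ii), and only for $|S|=5$.

So (iii) is needed, and the number 5 cannot be lowered. The examples in [4] show that the conclusion drawn there fails for $n=4,5,6$.

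**Dumbbells.** For $r\ge4$, join two complete $r$-graphs of order $n/2$ by one edge with at least two vertices in each. This hypergraph satisfies (F) and (a) and has a 2-connected shadow, but it is not Hamiltonian. So for $r\ge4$, 2-connectivity of the shadow alone does not suffice.

**The order $r^2$.** Take a projective plane of order $q=\Theta(r)$ with $2(q+1)\le r-2$, and double every point. Extend each line to an $r$-set using vertices of a large complete $r$-graph. The result is 2-connected and satisfies (F). Its light component has $2(q^2+q+1)$ vertices and meets only half as many edges, so it has no cover. Thus $250r^2$ is best possible up to the constant.

**The range of $n$.** Let $r\ge7$ and $n\in\{2r+1,2r+2\}$, so that $T=r$. Put $V=\mathbb Z_{n-2}\cup\{u,v\}$ and $S=\{0,\dots,r-4\}\cup\{r\}$. Take the edges $(S+i)\cup\{u,v\}$ for $i\in\mathbb Z_{n-2}$, and one more edge containing $u,v,0$.

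The vertices of $\mathbb Z_{n-2}$ form a light clique, which has the cover $u,0,1,\dots,n-3,v$. The hypergraph is 2-connected and satisfies (F), but it has only $n-1$ edges. So Theorems 2 and 3 fail at these orders.
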